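# Nested bounds of every order for ratios and products of modified Bessel functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Segura's trigonometric bounds for ratios of modified Bessel functions are the first terms of monotone sequences of explicit algebraic bounds. The new bounds are two-sided, hold for both $I_\nu$ and $K_\nu$ for all $\nu\ge0$ and $x>0$, and converge. At level $n$ the relative error is $O\big((x^4/(x^2+\nu^2)^3)^{n+1}\big)$, hence $O(\nu^{-2n-2})$ uniformly in $x$. The best previous global bounds have error $O(\nu^{-3})$ for $x/\nu$ fixed. For $I_\nu$ we give a second sequence, which needs only one square root and converges uniformly on the whole quadrant.

## 1. Known results

Throughout, $\nu\ge0$, $x>0$, $s=x^2$ and $R=\sqrt{x^2+\nu^2}$, and $(a)_n$ is the rising factorial. A sign $\varepsilon=\pm1$ selects one of the functions

$$
\psi^+=\frac{xI_\nu'(x)}{I_\nu(x)}=\frac{xI_{\nu-1}(x)}{I_\nu(x)}-\nu,\qquad
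\psi^-=-\frac{xK_\nu'(x)}{K_\nu(x)}=\frac{xK_{\nu+1}(x)}{K_\nu(x)}-\nu .
$$

We usually omit the superscript. Let $\lambda$ be the largest root of

$$(\lambda+\varepsilon)(\lambda^2-\nu^2)=s\lambda. \tag{1}$$

Explicitly, with $g=\sqrt{3R^2+1}$,

$$\lambda=\frac{2g}{3}\cos\left(\frac13\arccos\frac{\varepsilon(18\nu^2-9s-2)}{2g^3}\right)-\frac{\varepsilon}{3}.$$

The main result of Segura [S21, Theorem 6 and Corollary 1] is the trigonometric bound

$$\psi<\lambda. \tag{2}$$

It expresses the monotonicity of the double ratios $I_{\nu-1}I_{\nu+1}/I_\nu^2$ and $K_{\nu-1}K_{\nu+1}/K_\nu^2$.

Bounds for these ratios are compared in four limits: $x\to0$, $x\to\infty$, $\nu\to\infty$ with $x$ fixed, and $\nu\to\infty$ with $x/\nu$ fixed. Segura and Suzuki [SS1, §2] point out the lack of very accurate bounds in the last limit. The known relative errors there are as follows.

| Bounds | Error for $x/\nu$ fixed |
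|---|---|
| Nåsell's sequences of rational bounds [N] | does not tend to $0$ |
| Amos-type bounds [A, S23] | $O(\nu^{-1})$ |
| Iterated Riccati bounds [RS], and (2) | $O(\nu^{-2})$ |
| Optimized bounds of Segura and Suzuki [SS1] | $O(\nu^{-3})$ |

Applying the three-term recurrence a fixed number of times does not improve these orders [SS1].

For the product, Segura's conjecture $2I_\nu K_\nu>(R^2+1/5)^{-1/2}$ is proved in [SS1]. The companion bound $2I_\nu K_\nu<(R^2-1/4)^{-1/2}$, for $\nu\ge1/2$, is proved in [SS2]. This enclosure has relative width of order $R^{-2}$.

High-order approximations for large $\nu$, with remainder estimates, are also available from Debye's expansions and their resummations [DLMF, §10.41; D; Ne]. They do not provide nested inequalities valid for all $\nu\ge0$ and $x>0$, which are the subject of this paper.

## 2. New results

### 2.1. A hierarchy starting from the trigonometric bounds

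Put

$$G(\alpha,\beta)=\frac{\alpha\beta+\nu^2}{\alpha+\beta}+\frac{s}{\alpha+\beta+2\varepsilon}.$$

Let $J_n$ be the set of pairs $(k,l)$ of nonnegative integers with $k+l\le n$. If $\varepsilon=-1$, we also require $\lambda-2k>1$. Define a matrix $M_n$ and a vector $\mathbf v_n$, indexed by $J_n$, by

$$
(M_n)_{(k,l),(k',l')}=\big[(-\partial_\alpha)^l(-\partial_\beta)^{l'}G\big](\lambda+2\varepsilon k,\ \lambda+2\varepsilon k'),
\qquad (\mathbf v_n)_{(k,l)}=\delta_{l,0}.
$$

We shall see that $M_n$ is positive definite. A star will mean that $\nu$ is replaced by $|\nu+\varepsilon|$. Define

$$U_n=\frac1{\mathbf v_n^{T}M_n^{-1}\mathbf v_n},\qquad L_n=\nu+\frac{s}{\nu+\varepsilon+U_n^*}.$$

Thus $U_n$ is computed from $\nu$, $s$ and $\lambda$ by rational operations.

**Theorem 1.** *Let $\nu\ge0$, $x>0$ and $\varepsilon=\pm1$.*

**(a)** *We have $U_0=\lambda$, and*

$$\nu<L_0<L_1\le L_2\le\cdots<\psi<\cdots\le U_2\le U_1<U_0 .$$

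**(b)** *Both $L_n$ and $U_n$ converge to $\psi$.*

**(c)** *Let $C_n=4^{n+1}(n+2)^{4n+5}/(n!)^2$. If $\varepsilon=-1$, assume $R\ge2n+5$. Then*

$$U_n-\psi\le C_n\frac{x^{4n+4}}{\lambda^{6n+5}},\qquad \psi-L_n\le 4C_n\frac{x^{4n+4}}{(\lambda^*)^{6n+5}} .$$

We show below that $|\lambda-R|<1$, and hence $|\lambda^*-R|<2$. So (c) gives

$$\frac{U_n-L_n}{\psi}=O\left(\Big(\frac{x^4}{R^6}\Big)^{n+1}\right)\qquad(R\to\infty), \tag{3}$$

uniformly in all directions of the quadrant. The relative errors in the four limits have the following orders.

| | $x\to0$ | $x\to\infty$ | $\nu\to\infty$, $x$ fixed | $\nu\to\infty$, uniformly in $x$ |
|---|---|---|---|---|
| Bound (2) | $x^4$ | $x^{-2}$ | $\nu^{-6}$ | $\nu^{-2}$ |
| $L_1,U_1$ | $x^8$ | $x^{-4}$ | $\nu^{-12}$ | $\nu^{-4}$ |
| $L_n,U_n$ | $x^{4n+4}$ | $x^{-2n-2}$ | $\nu^{-6n-6}$ | $\nu^{-2n-2}$ |

The column $x\to0$ assumes $\nu>0$ for $I_\nu$ and $\nu\ge2n+5$ for $K_\nu$.

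Level $n=1$ therefore improves (2) at every point, and it already passes the order $O(\nu^{-3})$ of [SS1]. A closed formula for $U_1$ is given in §3.2. By (b), at any given point the hierarchy eventually improves any strict bound.

The Wronskian gives $I_\nu K_\nu=1/(\psi^++\psi^-)$, and each double ratio equals $(\psi^2-\nu^2)/s$. The following is therefore immediate.

**Corollary.** *For all $\nu\ge0$, $x>0$ and $n\ge0$,*

$$\frac1{U_n^++U_n^-}<I_\nu(x)K_\nu(x)<\frac1{L_n^++L_n^-}.$$

*These enclosures are nested and convergent, and their relative width satisfies the estimate (3). Each double ratio lies strictly between the corresponding $(L_n^2-\nu^2)/s$ and $(U_n^2-\nu^2)/s$.*

The lower bound for the product with $n=0$ is [S21, Theorem 8].

### 2.2. Uniformly convergent bounds with one square root

Put $a=\nu+\frac12$, and for $j\ge1$ put $e_{2j-1}=j-\frac12$ and $e_{2j}=a+j-1$. Define polynomials in $z$, of degree at most two, by

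$$X_1=sz^2+2\nu z-1,\qquad H_0=sz,\qquad H_1=1+(\nu+1)X_1,$$

$$e_{m+1}X_{m+1}=X_m+\frac{H_{m-1}}s,\qquad H_{m+1}=aX_{m+1}+\frac{H_{m-1}}s\qquad(m\ge1). \tag{4}$$

Let

$$\zeta=\frac{I_{\nu+1}(x)}{xI_\nu(x)},\qquad\text{so that}\qquad \psi^+=\nu+s\zeta .$$

**Theorem 2.** *Let $\nu\ge0$ and $x>0$. Each $X_m$ is a quadratic with exactly one positive zero $z_m$, and the following hold.*

**(a)** $z_1>z_2>z_3>\cdots>\zeta$.

**(b)** *For every $n\ge1$,*

$$0<\frac{z_{2n}}{\zeta}-1<\Big(\frac xR\Big)^{2n-2}\min\left\{\frac{4\,(n-1)!}{\pi\,(\nu+1)_n},\ \frac{4\,n!\,(a)_n}{x^{2n}}\right\}.$$

**(c)** *For every $m\ge4$, the bound $\psi^+<\nu+sz_m$ is strictly better than (2).*

The zeros $z_1$ and $z_2$ give two classical bounds of Amos [A]. By (b), the relative error of $z_{2n}$ is less than $4/(\pi n)$ on the whole quadrant, and it is $O(\nu^{-n})$ uniformly in $x$.

Since $1/\zeta(\nu)=2\nu+2+s\zeta(\nu+1)$, the numbers $1/(2\nu+2+sz_m(\nu+1))$ are increasing lower bounds for $\zeta(\nu)$. They have the same two accuracy properties.

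**Scope.** The constants $C_n$ are not optimized, and we do not claim that a fixed level improves the bounds of [SS1] at every point. Uniform convergence as in Theorem 2 is impossible for $K_\nu$. Indeed, for $\nu=0$ we have $\psi^-\sim1/\log(1/x)$ as $x\to0$, so the relative error of any algebraic approximation tends to $1$ or to $\infty$.

## 3. Proof of Theorem 1

The tools are classical: Dirichlet's principle, the Ritz method and a perturbation series. The key observation is that (1) says exactly that the energy of the trial function $e^{-\lambda t}$ equals its exponent $\lambda$. Reversing a bound by one step of the recurrence is a standard device; see [A, S23, SS1].

### 3.1. Preliminaries

The left side of (1) is smaller than the right side immediately to the right of $\max(\nu,-\varepsilon)$. Hence $\lambda>\nu$ and $\lambda+\varepsilon>0$. From (1),

$$\lambda^2-R^2=-\frac{\varepsilon s}{\lambda+\varepsilon},\qquad \lambda(\lambda+\varepsilon)-R^2=\frac{\varepsilon\nu^2}{\lambda}.$$

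So $R$ lies strictly between $\lambda$ and $\lambda+\varepsilon$.

For $t\ge0$ put $q(t)=\nu^2+se^{-2\varepsilon t}$, and define

$$E(f,h)=\int_0^\infty(f'h'+qfh)\,dt,\qquad E(f)=E(f,f).$$

Let

$$u(t)=\frac{I_\nu(xe^{-t})}{I_\nu(x)}\quad(\varepsilon=1),\qquad u(t)=\frac{K_\nu(xe^{t})}{K_\nu(x)}\quad(\varepsilon=-1).$$

Bessel's equation gives $u''=qu$. Also $u(0)=1$, $u'(0)=-\psi$, $u$ is bounded, and $u'(t)\to0$ as $t\to\infty$.

Integration by parts gives $E(u)=\psi$. It also gives $E(u,f)=\psi f(0)$ for every bounded smooth $f$ of finite energy. For such $f$ with $f(0)=1$, it follows that

$$E(f)=\psi+E(f-u). \tag{5}$$

Let $\mathcal T_n$ be the span of the functions

$$t^le^{-(\lambda+2\varepsilon k)t},\qquad(k,l)\in J_n .$$

These functions are linearly independent and bounded, and they have finite energy. Since $E(e^{-\alpha t},e^{-\beta t})=G(\alpha,\beta)$, their Gram matrix is $M_n$, which is therefore positive definite. Their values at $0$ form the vector $\mathbf v_n$. Minimizing a positive definite quadratic form under one linear constraint gives

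$$U_n=\min\{E(f):f\in\mathcal T_n,\ f(0)=1\}. \tag{6}$$

Finally, the recurrences [DLMF, §10.29] and $K_{-\nu}=K_\nu$ give

$$\psi=\nu+\frac sD,\qquad D=\nu+\varepsilon+\psi^*>0. \tag{7}$$

Here $D=xI_\nu/I_{\nu+1}$ if $\varepsilon=1$, and $D=xK_\nu/K_{\nu-1}$ if $\varepsilon=-1$.

### 3.2. Proof of (a)

The spaces $\mathcal T_n$ increase, so (5) and (6) give $\psi\le U_{n+1}\le U_n$.

No nonzero $f\in\mathcal T_n$ solves $f''=qf$. Indeed, if $k$ is the largest index occurring in $f$, then $se^{-2\varepsilon t}f$ contains the exponential of index $k+1$, while $f''-\nu^2f$ does not. Hence $u\notin\mathcal T_n$, and $U_n>\psi$.

By (1),

$$U_0=G(\lambda,\lambda)=\frac{\lambda^2+\nu^2}{2\lambda}+\frac{s}{2(\lambda+\varepsilon)}=\frac{\lambda^2+\nu^2}{2\lambda}+\frac{\lambda^2-\nu^2}{2\lambda}=\lambda .$$

The function $\phi_1=te^{-\lambda t}\in\mathcal T_1$ vanishes at $0$, and

$$b_1:=E(e^{-\lambda t},\phi_1)=-\frac{\lambda^2-\nu^2}{4\lambda^2}+\frac{s}{4(\lambda+\varepsilon)^2}=-\frac{\varepsilon s}{4\lambda(\lambda+\varepsilon)^2}\ne0 .$$

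Minimizing over $e^{-\lambda t}+c\phi_1$ gives $U_1\le\lambda-b_1^2/E(\phi_1)<\lambda$. The assertions about $L_n$ follow from (7). ∎

**The first new bound in closed form.** Put $\lambda_j=\lambda+j\varepsilon$ and $\phi_2=e^{-\lambda t}-e^{-\lambda_2t}$. Write $b_i=E(e^{-\lambda t},\phi_i)$ and $m_{ij}=E(\phi_i,\phi_j)$. Differentiating $G$ and using (1) gives

$$b_2=-\frac{s}{2\lambda_1^2\lambda_2},\qquad m_{11}=\frac1{2\lambda}-\frac{\varepsilon s(\lambda+\lambda_1)}{4\lambda^2\lambda_1^3},$$

$$m_{12}=\frac\varepsilon{\lambda_1}-\frac{s(4\lambda_1^2+\varepsilon\lambda_1-1)}{4\lambda\lambda_1^3\lambda_2^2},\qquad m_{22}=\frac2{\lambda_2}-\frac{2\varepsilon s}{\lambda_1^2\lambda_2\lambda_3}.$$

Then

$$U_1=\lambda-\frac{b_1^2m_{22}-2b_1b_2m_{12}+b_2^2m_{11}}{m_{11}m_{22}-m_{12}^2}.$$

The exception is $\varepsilon=-1$ with $\lambda\le3$. There $\phi_2\notin\mathcal T_1$, and $U_1=\lambda-b_1^2/m_{11}$.

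### 3.3. Proof of (b)

By (5)–(7), it suffices to approximate $u$ in energy by functions $e^{-\lambda t}p(t)$, where $p$ is a polynomial with $p(0)=1$.

Let $\chi$ be smooth and compactly supported, with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$. Put $u_T(t)=\chi(t/T)u(t)$. Since $u$ is bounded,

$$E(u-u_T)\le2\int_T^\infty(u'^2+qu^2)\,dt+O(1/T)\longrightarrow0 .$$

So it suffices to approximate $u_T$ for fixed $T$.

Let $\theta=(1-\varepsilon)/2$ and $\mu=\lambda-\theta>0$. The function $qe^{-2\theta t}$ is bounded. Hence, for some $C=C(\nu,x)$ and all $w\in H^1(0,\infty)$,

$$E(e^{-\theta t}w)\le C\big(\|w'\|_2^2+\mu^2\|w\|_2^2\big). \tag{8}$$

Put $\Phi=e^{\theta t}u_T$. By completeness of the Laguerre functions, there are polynomials $p_j$ with $e^{-\mu t}p_j\to\Phi'+\mu\Phi$ in $L^2(0,\infty)$. Set

$$w_j=\Phi-e^{-\mu t}\Big(1+\int_0^tp_j\Big).$$

Then $w_j(0)=0$, so

$$\|w_j'\|_2^2+\mu^2\|w_j\|_2^2=\|w_j'+\mu w_j\|_2^2=\|\Phi'+\mu\Phi-e^{-\mu t}p_j\|_2^2\longrightarrow0 .$$

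By (8), $e^{-\lambda t}\big(1+\int_0^tp_j\big)\to u_T$ in energy. ∎

### 3.4. Proof of (c)

We first estimate $U_n-\psi$. When $\varepsilon=-1$, we assume for this only that $\lambda\ge2n+4$. In both cases $J_n$ then contains all pairs with $k+l\le n$.

**Step 1: the perturbation.** Put $\gamma=\lambda/(n+2)$ and

$$V(t)=q(t)-\lambda^2=s\Big(e^{-2\varepsilon t}-1+\frac{\varepsilon}{\lambda+\varepsilon}\Big).$$

We have

$$|e^{-2\varepsilon t}-1|\le\frac2\gamma(e^{\gamma t}-1).$$

For $\varepsilon=1$, this holds because the left side is at most $2t$. For $\varepsilon=-1$, it holds because $\gamma\ge2$ and $(e^{\gamma t}-1)/\gamma$ increases with $\gamma$. Also $\gamma\le\lambda/2\le\lambda+\varepsilon$, so $1/(\lambda+\varepsilon)\le2/\gamma$. Therefore

$$|V(t)|\le\frac{2s}{\gamma}e^{\gamma t}. \tag{9}$$

**Step 2: the trial function.** Define $h_0=1$ and, for $1\le j\le n$,

$$h_j(t)=-\int_0^t\!\int_0^\infty e^{-2\lambda r}\,(Vh_{j-1})(\tau+r)\,dr\,d\tau .$$

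We claim that these integrals converge and that

$$|h_j(t)|\le\frac{\kappa^j}{j!}e^{j\gamma t},\qquad\kappa=\frac{2s}{\gamma^2\lambda}. \tag{10}$$

Assume (10) for $j-1$. By (9),

$$|Vh_{j-1}|\le\frac{2s}\gamma\,\frac{\kappa^{j-1}}{(j-1)!}\,e^{j\gamma t}.$$

The inner integration contributes a factor $1/(2\lambda-j\gamma)\le1/\lambda$, and the outer one a factor at most $1/(j\gamma)$. This proves (10).

Next, $h_j$ is a linear combination of the functions $t^le^{-2\varepsilon kt}$ with $k+l\le j$. Indeed, by induction the terms of $Vh_{j-1}$ have $k+l\le j$, and those with $k=0$ have $l\le j-1$. The inner integration preserves $k$ and does not increase $l$. The outer integration adds a constant, and it increases $l$, by one, only when $k=0$.

Since $h_j(0)=0$ for $j\ge1$, the function

$$f=e^{-\lambda t}(h_0+\dots+h_n)$$

belongs to $\mathcal T_n$ and satisfies $f(0)=1$.

**Step 3: the error.** Differentiation gives $h_j''-2\lambda h_j'=Vh_{j-1}$. The residual therefore telescopes:

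$$\rho:=-f''+qf=e^{-\lambda t}Vh_n .$$

By (9), (10) and $\lambda=(n+2)\gamma$,

$$|\rho(t)|\le Ae^{-\gamma t},\qquad A=\frac{2s\kappa^n}{\gamma\,n!}.$$

Let $w=f-u$. Since $w(0)=0$, we have $E(u,w)=0$, and Cauchy–Schwarz gives $|w(t)|\le\sqrt{tE(w)}$. Integrating by parts,

$$E(w)=E(f,w)=\int_0^\infty\rho w\,dt\le A\sqrt{E(w)}\int_0^\infty\sqrt t\,e^{-\gamma t}dt\le A\gamma^{-3/2}\sqrt{E(w)} .$$

By (5) and (6),

$$U_n-\psi\le E(w)\le\frac{A^2}{\gamma^3}=\frac{(2s)^{2n+2}}{(n!)^2\gamma^{4n+5}\lambda^{2n}}=C_n\frac{x^{4n+4}}{\lambda^{6n+5}}. \tag{11}$$

If $\varepsilon=-1$ and $R\ge2n+5$, then $\lambda>R$ and $\lambda^*>R^*\ge R-1\ge2n+4$. So under the hypotheses of (c), (11) holds at both orders $\nu$ and $|\nu+\varepsilon|$.

**Step 4: the lower bound.** By (7),

$$\psi-L_n\le\frac{s}{D^2}(U_n^*-\psi^*),$$

so it remains to show that $D\ge x/2$.

For $\varepsilon=1$, this follows from the classical inequality $I_{\nu+1}<I_\nu$. That inequality is also contained in Theorem 2(a), since $z_1\le1/x$.

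For $\varepsilon=-1$, at every order we have

$$\psi=E(u)\ge\int_0^\infty(u'^2+x^2u^2)\,dt\ge-2x\int_0^\infty uu'\,dt=x .$$

Hence $D\ge x+\nu-1\ge x/2$, because $x/2+\nu\ge R/2>1$. ∎

## 4. Proof of Theorem 2

The first steps of (4) give

$$aX_2=sz^2+2az-1,\qquad H_2=sz^2+2(\nu+1)z-1, \tag{12}$$

$$e_2e_3\,sX_3=s\big(s+a(\nu+1)\big)z^2+2a\big(s+\nu(\nu+1)\big)z-(s+a\nu), \tag{13}$$

$$e_2e_3e_4\,sX_4=\big(s+a(a+2)\big)(sz^2+2az-1)+a(1-a)z+a. \tag{14}$$

### 4.1. The values at $\zeta$

For $m\ge0$ define the entire function

$$F_m(s)=\sum_{i\ge0}\frac{(a)_i\,s^i}{i!\,(\nu+1)_{i+\lceil m/2\rceil}\,(2\nu+1)_{i+\lfloor m/2\rfloor}} .$$

By the product formula [DLMF, 10.31.3],

$$F_0=\Gamma(\nu+1)^2(x/2)^{-2\nu}I_\nu(x)^2.$$

Comparing coefficients gives

$$F_m=sF_{m+1}'+(a+e_{m+1})F_{m+1}\quad(m\ge0),\qquad F_{m-1}'=sF_{m+1}'+aF_{m+1}\quad(m\ge1). \tag{15}$$

We claim that

$$X_m(\zeta)=-\frac{F_m}{F_0}<0\quad(m\ge1),\qquad H_m(\zeta)=\frac{sF_m'}{F_0}>0\quad(m\ge0). \tag{16}$$

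First, $sF_0'/F_0=\psi^+-\nu=s\zeta=H_0(\zeta)$.

Next, Bessel's equation gives Lommel's identity

$$\frac{d}{ds}\Big[\big(s+\nu^2-(\psi^+)^2\big)I_\nu^2\Big]=I_\nu^2,$$

and the bracket vanishes at $s=0$. By (15), $(s^{\nu+1}F_1)'=s^\nu F_0$. Integrating both identities from $0$, we obtain

$$\frac{F_1}{F_0}=\frac{s+\nu^2-(\psi^+)^2}{s}=-X_1(\zeta).$$

The formula for $H_1(\zeta)$ follows from $sF_1'=F_0-(\nu+1)F_1$.

Finally, (15) gives

$$e_{m+1}F_{m+1}=F_m-F_{m-1}',\qquad sF_{m+1}'=F_{m-1}'-aF_{m+1}.$$

So the right sides in (16) satisfy the recurrence (4), and (16) follows by induction.

### 4.2. Proof of (a)

By induction from (4), the coefficients of $z$ and $z^2$ in $X_m$ and $H_m$ are nonnegative, and the coefficient of $z^2$ in $X_m$ is positive. On $[0,\infty)$, therefore, $H_m$ is nondecreasing, and $X_m$ is strictly increasing and strictly convex.

Since $X_m(\zeta)<0$, there is exactly one positive zero $z_m$, and $z_m>\zeta$. Moreover,

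$$e_{m+1}X_{m+1}(z_m)=\frac{H_{m-1}(z_m)}s\ge\frac{H_{m-1}(\zeta)}s>0 .$$

Hence $z_{m+1}<z_m$. ∎

### 4.3. Proof of (b)

Let $Y_m=\zeta X_m'(\zeta)$, where the derivative is taken in $z$. Strict convexity and (16) give

$$\frac{z_m}\zeta-1<\frac{F_m}{F_0\,Y_m}. \tag{17}$$

We first bound $Y_{2n}$ from below. From (12) and $H_2(\zeta)>0$,

$$e_2Y_2=2s\zeta^2+2a\zeta\ge\tfrac12\big(s\zeta^2+2(\nu+1)\zeta\big)>\tfrac12 .$$

Comparing coefficients in (12) and (13) gives $e_2e_3Y_3\ge(R^2/s)\,e_2Y_2$.

For $j\ge2$, differentiating (4) gives $e_{2j}Y_{2j}\ge Y_{2j-1}$ and $\zeta H_{2j-1}'(\zeta)\ge aY_{2j-1}$. Hence

$$e_{2j}e_{2j+1}Y_{2j+1}\ge\Big(1+\frac{ae_{2j}}s\Big)Y_{2j-1}\ge\frac{R^2}{s}Y_{2j-1}.$$

It follows that $e_2\cdots e_{2n}Y_{2n}\ge\frac12(R^2/s)^{n-1}$ for all $n\ge1$. Since $e_2\cdots e_{2n}=2(\frac12)_n(a)_n$, this says

$$\frac1{Y_{2n}}\le4\,(\tfrac12)_n(a)_n\Big(\frac xR\Big)^{2n-2}. \tag{18}$$

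Next we bound $F_{2n}/F_0$. The coefficient of $s^i$ in $F_{2n}$ is at most $1/\big((\nu+1)_n(2a)_n\big)$ times the coefficient of $s^i$ in $F_0$. Its ratio to the coefficient of $s^{i+n}$ in $F_0$ is $(i+1)_n/(i+a)_n\le n!/(\frac12)_n$. Therefore

$$\frac{F_{2n}}{F_0}\le\min\left\{\frac1{(\nu+1)_n(2a)_n},\ \frac{n!}{(\frac12)_n\,s^n}\right\}. \tag{19}$$

Each factor $(a+j)/(2a+j)$ is nonincreasing in $a\ge\frac12$, so $(a)_n/(2a)_n\le(\frac12)_n/n!$. Wallis's inequality gives $\big((\frac12)_n/n!\big)^2<1/(\pi n)$. Combining these two facts with (17)–(19) proves (b). ∎

### 4.4. Proof of (c)

By (a), it suffices to treat $m=4$. Put

$$v=sz_4>0,\qquad\omega=\frac1{z_4}-2a-v .$$

Then $s=v(v+2a+\omega)$. Also $\omega>0$, because $-z_4\omega=aX_2(z_4)<0$. By (14), the equation $X_4(z_4)=0$ becomes

$$\omega\big(v^2+(2a+\omega)v+a(a+1)\big)=a(v+a+1).$$

If $\omega\le1$, the bracket on the left is at most $(v+a)(v+a+1)$. Hence

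$$\omega\ge\frac a{v+a}>\frac\nu{v+\nu}.$$

If $\omega>1$, the inequality $\omega>\nu/(v+\nu)$ is trivial. In both cases $\Lambda=\nu+v$ satisfies

$$(\Lambda+1)(\Lambda^2-\nu^2)-s\Lambda=v\big(\nu-\omega(v+\nu)\big)<0 .$$

This monic cubic in $\Lambda$ is nonnegative from its largest root $\lambda$ onward. Therefore $\nu+sz_4<\lambda$. ∎
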